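\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\setlist[enumerate,1]{label={\textup{(\roman*)}}}
\usepackage[hidelinks]{hyperref}

\newcommand{\Cube}{\operatorname{Cube}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[One large summand and many small ones]{Discrete sumsets with one large summand\\ and many small ones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ have positive upper Banach density in a discrete abelian group. Griesmer described $A+B$ by a sumset in the Bohr compactification, provided that $B$ has positive measure for a mean obeying the mean ergodic theorem (an FS-mean). Density of $B$ in the Bohr topology cannot replace this hypothesis in general.

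We show that it can, up to a logarithm, when $B$ is a sum of many finite sets. For example, let $B$ be the set of finite sums of a sequence $(x_n)$. Every tail of $B$ is Bohr dense exactly when $\sum|1-\chi(x_n)|$ diverges for every nontrivial character $\chi$. We prove that if $\sum|1-\chi(x_n)|/\log(n+1)$ diverges for every such $\chi$, then $A+B$ is thick for every $A$ as above. This follows from a theorem locating the spectrum of $A+B$, in which the logarithm is optimal.

For random integers $x_n$ of size $(n!)^c$, we find that the threshold for thickness is $c=1$, whereas FS-means apply only up to $c=1/2$. Our examples also give a Hartman uniformly distributed mean that is not an FS-mean, answering a question of Griesmer.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Steinhaus theorems without equidistribution}

Throughout, $\Gamma$ is a discrete abelian group of any cardinality, and $A+B:=\{a+b:a\in A,\,b\in B\}$. We take $A$ to be large and $B$ to be sparse, and ask when the characters of $\Gamma$ account for the size of $A+B$.

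\subsection{Means and the Bohr compactification}
We use the terminology of \cite{Gri25}. A \emph{mean} is a positive linear functional $m$ on $\ell^\infty(\Gamma)$ with $m(1_\Gamma)=1$. We abbreviate $m(1_A)$ to $m(A)$, and $A\subset_m A'$ stands for $m(A\setminus A')=0$. The translation invariant means form a weak$^*$-compact convex set, whose extreme points are called \emph{extreme}. The \emph{upper Banach density} $d^*(A)$ is the largest value of $m(A)$ over invariant means $m$, and some extreme mean attains it. A set is \emph{thick} if its upper Banach density is $1$, or equivalently if it contains a translate of every finite set.

The dual group of $\Gamma$ is $\widehat\Gamma$, and $\chi_0$ is the trivial character. We regard $\Gamma$ as a dense subgroup of its Bohr compactification $b\Gamma$, whose Haar probability measure is $\mu$. The closure of $B$ in $b\Gamma$ is denoted by $\overline B$, and $B$ is \emph{Bohr dense} if $\overline B=b\Gamma$. A set is \emph{piecewise Bohr} if it contains the intersection of a thick set with a nonempty open subset of $b\Gamma$.

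\subsection{Sparse summands}
Jin \cite{Jin02} found that the sum of two sets of integers of positive upper Banach density is piecewise syndetic. Bergelson, Furstenberg, and Weiss \cite{BFW06} showed that it is piecewise Bohr. Griesmer \cite{Gri12,Gri25} allowed one summand to be sparse, as follows. A mean $\eta$ is an \emph{FS-mean} if
\begin{equation}\label{eq:FS}
\eta(\hat\sigma)=\sigma(\{\chi_0\})
\end{equation}
for every finite positive Radon measure $\sigma$ on $\widehat\Gamma$, where $\hat\sigma(\gamma):=\int\chi(\gamma)\,d\sigma(\chi)$; see \cite[Lemma 9.5]{Gri25} for equivalent definitions. Given an extreme mean $\nu$, an FS-mean $\eta$, and $A,B\subseteq\Gamma$, Theorem 3.17 of \cite{Gri25} produces $\sigma$-compact sets $\tilde A,\tilde B\subseteq b\Gamma$ with $\mu(\tilde A)\geq\nu(A)$ and $\mu(\tilde B)\geq\eta(B)$ such that
\begin{equation}\label{eq:Correspondence}
\begin{gathered}
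\nu(A+B)\geq\mu(\tilde A+\tilde B),\\
V\cap\Gamma\subset_\nu A+B\quad\text{for every compact }V\subseteq\tilde A+\tilde B.
\end{gathered}
\end{equation}
In particular, if $\eta(B)=1$ then $A+B$ is thick whenever $d^*(A)>0$.

One would like to dispense with $\eta$ and let $\tilde B$ fill out the Bohr closure $\overline B$. Questions of this kind were posed in \cite[\S5]{Gri12}, and for general $B$ the answer is negative. Building on the example of K\v r\'i\v z \cite{Kri87}, Griesmer \cite{Gri21} constructed a Bohr dense set of integers which misses $A-A$ for some $A$ with $d^*(A)>0$. Bienvenu, Griesmer, Le, and L\^e \cite{BGLL26} found a Bohr dense $B$ and an $A$ with $d^*(A)>0$ such that $A+B$ is not piecewise Bohr. We give a positive answer for a class of sets $B$ which includes sets that are null for every FS-mean.

\subsection{Sums of many finite sets}
Let $(B_i)_{i\in I}$ be a family of finite subsets of $\Gamma$, each containing $0$. The index set may be finite, countable, or uncountable. Put
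\[
B_J:=\sum_{i\in J}B_i\quad(J\subseteq I\text{ finite}),\qquad B:=\bigcup_J B_J .
\]
Fix any probability measure $\kappa_i$ on each $B_i$. The basic example is the \emph{Hilbert cube}
\[
\Cube(x_n):=\Bigl\{\sum_{n\in J}x_n:J\subseteq\mathbb N\text{ finite}\Bigr\},
\]
for which $B_n=\{0,x_n\}$ and $\kappa_n$ is the point mass at $x_n$. Apart from the element $0$, this is the IP set generated by $(x_n)$.

\begin{definition}\label{def:Gauge}
A \emph{gauge} is a family $\varphi=(\varphi_i)_{i\in I}$ of continuous nondecreasing functions $\varphi_i:[0,2]\to[0,\infty)$ vanishing at $0$. The \emph{width} of a character $\chi$ is
\[
W_\varphi(\chi):=\sum_{i\in I}\sum_{b\in B_i}\kappa_i(b)\,\varphi_i(|1-\chi(b)|),
\]
and $H_\varphi:=\{\chi\in\widehat\Gamma:W_\varphi(\chi)<\infty\}$. The gauge is \emph{admissible} if there are $\tau_i\in[0,2]$ such that
\begin{equation}\label{eq:Admissible}
T:=\sum_{i\in I}\varphi_i(\tau_i)<\infty\qquad\text{and}\qquad C:=\sup_{i\in I}\int_{\tau_i}^2\frac{d\varphi_i(t)}{t}<\infty .
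\end{equation}
\end{definition}

The width is lower semicontinuous, so $H_\varphi$ is a Borel set.

\begin{example}\label{ex:Gauges}
If every $\varphi_i$ is the same function $\varphi$ and
\begin{equation}\label{eq:IntegralTest}
\int_0^2\frac{\varphi(t)}{t^2}\,dt<\infty,
\end{equation}
then integration by parts shows that the gauge is admissible, with $\tau_i=0$ and $T=0$. This covers $t^p$ and $t/\log^p(4/t)$ for every $p>1$. If $I=\mathbb N$, then $\varphi_n(t)=t/\log(n+1)$ is admissible, with $\tau_n=2/(n+1)^2$ and $C=2$.
\end{example}

For Hilbert cubes, the gauge $t^2$ corresponds to equidistribution and the gauge $t$ to Bohr density. Both facts are standard.

\begin{observation}\label{obs:TwoGauges}
Suppose $\sum|1-\chi(x_n)|^2=\infty$ for all $\chi\neq\chi_0$. The convolution of the measures $\frac12(\delta_0+\delta_{x_n})$, $n\leq N$, has Fourier transform of modulus $\prod_{n\leq N}\frac12|1+\chi(x_n)|$, which tends to $0$ for $\chi\neq\chi_0$. By dominated convergence, any weak$^*$ cluster point of these convolutions is an FS-mean giving $\Cube(x_n)$ measure $1$.

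On the other hand, all tails $\Cube((x_n)_{n\geq N})$ are Bohr dense if and only if $\sum|1-\chi(x_n)|=\infty$ for all $\chi\neq\chi_0$. Indeed, the intersection of the closures of the tails is a closed subsemigroup of $b\Gamma$, hence a subgroup. A character annihilates this subgroup exactly when it tends to $1$ uniformly on the tails. Adding terms $x_n$ for which $\arg\chi(x_n)$ has a fixed sign, we see that this happens exactly when $\sum|1-\chi(x_n)|<\infty$.
\end{observation}

\subsection{Main Theorem}
Admissible gauges come within a logarithm of the gauge $t$. Our main result says that they suffice for (\ref{eq:Correspondence}).

\begin{theorem}\label{th:Main}
Let $B$ be as above, and suppose that $H_\varphi$ is countable for some admissible gauge $\varphi$. Let $\nu$ be an extreme invariant mean and let $A\subseteq\Gamma$. There are $\sigma$-compact sets $\tilde A\subseteq b\Gamma$ and $\tilde B\subseteq\overline B$, with $\mu(\tilde A)\geq\nu(A)$ and $\mu(\tilde B)=\mu(\overline B)$, such that
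\begin{enumerate}
\item\label{item:Exact} $\sup_J\nu(A+B_J)=\sup_J\mu(\tilde A+B_J)$, where $J$ ranges over the finite subsets of $I$;
\item\label{item:Measure} $\nu(A+B)\geq\mu(\tilde A+\tilde B)$;
\item\label{item:Compact} $V\cap\Gamma\subset_\nu A+B$ for every compact $V\subseteq\tilde A+\tilde B$.
\end{enumerate}
If $H_\varphi=\{\chi_0\}$ and $\nu(A)>0$, then $\nu(A+B)=1$.
\end{theorem}

When $\nu(A)$ and $\mu(\overline B)$ are positive, $\tilde A+\tilde B$ has nonempty interior by the Steinhaus lemma, so \ref{item:Compact} shows that $A+B$ is piecewise Bohr. The last assertion of the theorem and Example \ref{ex:Gauges} give the following.

\begin{corollary}\label{cor:Thick}
Let $B=\Cube(x_n)$. Suppose that
\[
\sum_n\frac{|1-\chi(x_n)|}{\log(n+1)}=\infty\qquad\text{for all }\chi\neq\chi_0,
\]
or that there is a $p>1$ with $\sum_n|1-\chi(x_n)|^p=\infty$ for all $\chi\neq\chi_0$. Then $A+B$ is thick whenever $d^*(A)>0$.
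\end{corollary}

Theorem \ref{th:Main} will be deduced from Theorem \ref{th:Spectrum}, which makes no assumption on $H_\varphi$ and says that the spectrum of $A+B$ is carried by $H_\varphi$. Theorem \ref{th:Sharp} shows that, in Theorem \ref{th:Spectrum}, neither the integral test (\ref{eq:IntegralTest}) nor the factor $\log(n+1)$ can be improved.

There is also a quantitative statement. Its constants do not depend on $\Gamma$, and it applies to finite groups, with $\nu$ the normalized counting measure.

\begin{theorem}\label{th:Quantitative}
Let $\varphi$ be admissible, with $T$ and $C$ as in \textup{(\ref{eq:Admissible})}, and let $\nu$ be an extreme invariant mean. If $\alpha:=\nu(A)$ and $\beta:=1-\nu(A+B)$ are positive, then some $\chi\neq\chi_0$ satisfies
\[
W_\varphi(\chi)\leq\Bigl(\frac1\alpha+\frac1\beta\Bigr)\Bigl(T+8C\bigl(\nu(A+B)-\nu(A)\bigr)\Bigr).
\]
\end{theorem}

\subsection{Thresholds in the integers}
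Call $B\subseteq\mathbb Z$ \emph{thickening} if $A+B$ is thick for every $A\subseteq\mathbb Z$ with $d^*(A)>0$. Call $B$ \emph{FS-null} if $\eta(B)=0$ for every FS-mean $\eta$. Theorem 3.17 of \cite{Gri25} gives no information about FS-null sets.

\begin{theorem}\label{th:Random}
Let $c>0$ and $X_n:=\lceil(n!)^c\rceil+1$. Choose the $x_n$ independently and uniformly from $\{X_n+1,\dots,2X_n\}$, and let $B=\Cube(x_n)$. The following hold almost surely.
\begin{enumerate}
\item If $c<1/2$, then $\eta(B)=1$ for some FS-mean $\eta$.
\item If $1/2<c<1$, then $B$ is FS-null and thickening.
\item If $c>1$, then $B$ is neither Bohr dense nor thickening.
\end{enumerate}
\end{theorem}

For one classical family of sequences we can remove the logarithm.

\begin{theorem}\label{th:Explicit}
Let $x_1\geq1$ and $x_{n+1}=q_nx_n+1$, where $x_1$ and the $q_n\geq2$ are integers. Let $B=\Cube(x_n)$. Then
\begin{enumerate}
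\item $B$ is thickening $\iff$ $B$ is Bohr dense $\iff$ $\sum1/q_n=\infty$;
\item $B$ is FS-null $\iff$ $\sum1/q_n^2<\infty$.
\end{enumerate}
\end{theorem}

\begin{example}\label{ex:Factorial}
The integers $x_n=\lfloor e\cdot n!\rfloor$ satisfy $x_{n+1}=(n+1)x_n+1$. Their finite sums therefore form a set which is thickening and FS-null.
\end{example}

\subsection{Connection to previous work}\label{sec:Previous}
Divergence of $\sum|1-\chi(x_n)|^2$ is the hypothesis that Fourier analysis usually imposes on subset sums, as in Cassels's theorem on complete sequences \cite{Cas60}. For $\Gamma=\mathbb Z$, the groups $H_\varphi$ with $\varphi(t)=t^p$ go back to Erd\H os and Taylor \cite{ET57}. They were related to IP-rigidity by Aaronson, Hosseini, and Lema\'nczyk \cite{AHL14} and by Grivaux \cite{Grv13}. Sequences like those in Theorem \ref{th:Explicit} appear in these papers, and Lemma \ref{lem:Lacunary} below is a variant of their constructions.

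Thickening sets with no equidistribution were already known to exist. Griesmer \cite{Gri19} constructed a rigid set all of whose translates are sets of recurrence, using Hamming balls as Forrest did in \cite{For91}. The new feature here is a criterion on individual characters which gives this conclusion, and the finer description (\ref{eq:Correspondence}), for a general class of sets.

The proof combines two familiar ideas. The first is the Margulis--Russo formula \cite{Mar74,Rus81}, which we apply to a random subfamily of the summands. The second is that the $L^1$ distance between a function and its translate is subadditive in the translation, as used by Erd\H os and Heilbronn \cite{EH64}, and dominates the squared $L^2$ distance for functions with values in $[0,1]$. Austin, Naor, and Valette \cite{ANV10} obtained a related comparison between invariant $L^1$ metrics and characters on finite abelian groups, with a loss logarithmic in the exponent of the group.

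We do not settle the endpoint. It remains open whether Bohr density of every tail makes a Hilbert cube thickening; see Question \ref{q:Endpoint}.

\section{Two estimates}\label{sec:Estimates}

Fix an invariant mean $m$ for this section and the next.

\subsection{Spectral measures}
Let $L^2(m)$ be the Hilbert space obtained from $\ell^\infty(\Gamma)$ with the form $\langle f,g\rangle:=m(f\bar g)$. Translation, $(U_\gamma f)(x):=f(x-\gamma)$, extends to a unitary action on $L^2(m)$. By the spectral theorem \cite[\S4.4]{Fol16}, there is a regular projection-valued measure $P$ on $\widehat\Gamma$ with $U_\gamma=\int\chi(\gamma)\,dP(\chi)$. The \emph{spectral measure} of $v\in L^2(m)$ is the Radon measure $\sigma_v:=\langle P(\cdot)v,v\rangle$. Its total mass is $\|v\|^2$, and
\begin{equation}\label{eq:Spectral}
\|U_\gamma v-v\|^2=\int|1-\chi(\gamma)|^2\,d\sigma_v(\chi).
\end{equation}
The vectors whose spectral measure is carried by a Borel set $Z$ form the range of $P(Z)$, which is a closed subspace.

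For $f\in\ell^\infty(\Gamma)$ we put
\[
D_f(\gamma):=m(|U_\gamma f-f|).
\]
Invariance of $m$ gives $D_f(-\gamma)=D_f(\gamma)$ and $D_f(\gamma+\gamma')\leq D_f(\gamma)+D_f(\gamma')$.

\subsection{An interpolating function}
Adding the summands one at a time shows that, on average, each nearly preserves the preceding sumset. That sumset changes from step to step. The next lemma gives a single function which works for all the summands.

\begin{lemma}\label{lem:Russo}
Let $A\subseteq\Gamma$ and let $K\subseteq I$ be finite. There is a function $f$ with $1_A\leq f\leq1_{A+B_K}$ and
\[
\sum_{i\in K}\sum_{b\in B_i}\kappa_i(b)D_f(b)\leq4\bigl(m(A+B_K)-m(A)\bigr).
\]
\end{lemma}

\begin{proof}
For $t\in[0,1]$, let $(y_i)_{i\in K}$ be independent random elements of $\Gamma$, where $y_i$ has distribution $(1-t)\delta_0+t\kappa_i$. Define the random sets
\[
S:=A+\sum_{j\in K}\{0,y_j\},\qquad S_i:=A+\sum_{j\in K\setminus\{i\}}\{0,y_j\}.
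\]
Thus $S=S_i\cup(S_i+y_i)$, and $S_i$ is independent of $y_i$. Let $f_t:=\mathbb E\,1_S$ and $g(t):=\mathbb E\,m(S)$. All expectations here are finite sums. We have $1_A\leq f_t\leq1_{A+B_K}$, $g(0)=m(A)$, and $g(1)\leq m(A+B_K)$.

The expectation $\mathbb E\,m(S)$ is linear in the distribution of each $y_i$, so the product rule gives
\begin{align*}
g'(t)&=\sum_{i\in K}\sum_{b\in B_i}\kappa_i(b)\,\mathbb E\bigl[m(S_i\cup(S_i+b))-m(S_i)\bigr]\\
&=\frac12\sum_{i\in K}\sum_{b\in B_i}\kappa_i(b)\,\mathbb E\,m\bigl(S_i\triangle(S_i+b)\bigr).
\end{align*}
The second line uses $m(S_i+b)=m(S_i)$. For every $b$, the set $S\triangle(S+b)$ is contained in $\bigl(S_i\triangle(S_i+b)\bigr)+\{0,y_i\}$. Hence
\[
D_{f_t}(b)\leq\mathbb E\,m\bigl(S\triangle(S+b)\bigr)\leq2\,\mathbb E\,m\bigl(S_i\triangle(S_i+b)\bigr),
\]
and so $\sum_{i}\sum_b\kappa_i(b)D_{f_t}(b)\leq4g'(t)$. By the mean value theorem there is a $t$ with $g'(t)=g(1)-g(0)$, and we take $f=f_t$.
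\end{proof}

\subsection{A weak type inequality}
Chebyshev's inequality and (\ref{eq:Spectral}) bound the left side of the next inequality by $D_f(b)/t^2$. Using the multiples of $b$ saves a factor of $t$.

\begin{lemma}\label{lem:WeakType}
Let $f:\Gamma\to[0,1]$, $b\in\Gamma$, and $0<t\leq2$. Then
\[
\sigma_f\bigl(\{\chi:|1-\chi(b)|\geq t\}\bigr)\leq\frac{2D_f(b)}{t}.
\]
\end{lemma}

\begin{proof}
Since $|U_{jb}f-f|\leq1$, equation (\ref{eq:Spectral}) gives
\[
\int|1-\chi(b)^j|^2\,d\sigma_f(\chi)\leq D_f(jb)\leq jD_f(b)\qquad(j\geq0).
\]
Let $M=\lceil4/t\rceil$. If $|z|=1$ and $|1-z|\geq t$, then $\bigl|\frac1M\sum_{j=0}^{M-1}z^j\bigr|\leq\frac2{Mt}\leq\frac12$, so $\frac1M\sum_{j=0}^{M-1}|1-z^j|^2\geq1$. The measure in question is therefore at most
\[
\frac1M\sum_{j=0}^{M-1}jD_f(b)=\frac{M-1}{2}D_f(b)\leq\frac{2D_f(b)}t.\qedhere
\]
\end{proof}

\section{The spectrum of \texorpdfstring{$A+B$}{A+B}}\label{sec:Spectrum}

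Fix an admissible gauge $\varphi$, with $\tau_i$, $T$, and $C$ as in (\ref{eq:Admissible}). For $I'\subseteq I$, let $W_{I'}$ denote the sum defining $W_\varphi$, restricted to $i\in I'$.

\begin{lemma}\label{lem:Limit}
Let $A\subseteq\Gamma$ and $I'\subseteq I$. For each finite $K\subseteq I'$, let $f_K$ be the function given by Lemma \ref{lem:Russo}, and put $\Delta:=\sup_Km(A+B_K)-m(A)$. The net $(f_K)$ has a weak cluster point $v\in L^2(m)$, and every such $v$ satisfies
\[
\int W_{I'}\,d\sigma_v\leq T+8C\Delta .
\]
\end{lemma}

\begin{proof}
The net lies in the unit ball, so it has a weak cluster point $v$. If $f:\Gamma\to[0,1]$, then $\sigma_f$ has mass at most $1$, and Lemma \ref{lem:WeakType} gives
\begin{align*}
\int\varphi_i(|1-\chi(b)|)\,d\sigma_f(\chi)
&\leq\varphi_i(\tau_i)+\int_{\tau_i}^2\sigma_f\bigl(\{|1-\chi(b)|\geq t\}\bigr)\,d\varphi_i(t)\\
&\leq\varphi_i(\tau_i)+2CD_f(b).
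\end{align*}
Together with Lemma \ref{lem:Russo}, this shows that
\[
\int W_{L}\,d\sigma_{f_K}\leq T+8C\Delta\qquad\text{whenever }L\subseteq K.
\]
For finite $L$, the function $W_L$ is continuous and nonnegative. Thus $u\mapsto\int W_L\,d\sigma_u$ is a bounded nonnegative quadratic form, and is weakly lower semicontinuous. It follows that $\int W_L\,d\sigma_v\leq T+8C\Delta$ for every finite $L\subseteq I'$.

The continuous functions $W_L$ form a directed family with supremum $W_{I'}$. Monotone convergence holds for such families with respect to a Radon measure \cite[Proposition 7.12]{Fol99}, which completes the proof.
\end{proof}

For finite sets $J\subseteq J'\subseteq I$ we have
\[
\|1_{A+B_{J'}}-1_{A+B_J}\|^2=m(A+B_{J'})-m(A+B_J).
\]
The net $(1_{A+B_J})$ therefore converges in $L^2(m)$, and we denote its limit by $w_{A,B}$. This vector represents the part of $A+B$ which can be reached by finitely many translates of $A$. It may differ from $1_{A+B}$, since $m$ is only finitely additive. However,
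\begin{equation}\label{eq:Below}
\langle w_{A,B},h\rangle\leq m(h1_{A+B})\qquad\text{for all nonnegative }h\in\ell^\infty(\Gamma).
\end{equation}

\begin{theorem}\label{th:Spectrum}
For every invariant mean $m$, every $A\subseteq\Gamma$, and every admissible gauge $\varphi$, the spectral measure of $w_{A,B}$ is carried by $H_\varphi$.
\end{theorem}

\begin{proof}
Let $s:=\sup_Jm(A+B_J)$. Fix a finite $J\subseteq I$ and apply Lemma \ref{lem:Limit} with $A+B_J$ in place of $A$ and $I'=I\setminus J$. Call the resulting vector $v_J$. Then $W_{I\setminus J}$ is finite $\sigma_{v_J}$-almost everywhere. Since $W_J$ is bounded, $v_J$ lies in the range of $P(H_\varphi)$.

The functions $f_K$ in that lemma satisfy $1_{A+B_J}\leq f_K\leq1_{A+B_{J\cup K}}$. Hence $\|f_K-1_{A+B_J}\|^2\leq s-m(A+B_J)$, and the same bound holds with $v_J$ in place of $f_K$. So $v_J\to w_{A,B}$ as $J$ increases. The range of $P(H_\varphi)$ is closed, and therefore contains $w_{A,B}$.
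\end{proof}

\section{Proofs of Theorems \ref{th:Main} and \ref{th:Quantitative}}

We need three facts from \cite{Gri25}. Here $\nu$ is an extreme invariant mean.

\begin{enumerate}[label=(G\arabic*)]
\item\label{G:Eigen} For each $\chi\in\widehat\Gamma$, the $\chi$-eigenspace of translation on $L^2(\nu)$ is spanned by $\bar\chi$ \cite[Lemma 5.4]{Gri25}. In particular, invariant vectors are constant.

\item\label{G:BRN} Restriction of continuous functions from $b\Gamma$ to $\Gamma$ extends to an isometry $R:L^2(\mu)\to L^2(\nu)$. If $f:\Gamma\to[0,1]$, then $0\leq R^*f\leq1$ almost everywhere and $\int R^*f\,d\mu=\nu(f)$ \cite[Lemmas 3.9 and 3.10]{Gri25}.

\item\label{G:Level} If $\tilde f,\tilde g:b\Gamma\to[0,1]$ are measurable, then $\{\tilde f*\tilde g>0\}$ is open and contains $\tilde A+\tilde B$, for some subsets $\tilde A\subseteq\{\tilde f>0\}$ and $\tilde B\subseteq\{\tilde g>0\}$ of full relative measure \cite[Lemma 3.15]{Gri25}. By inner regularity, these subsets may be taken $\sigma$-compact.
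\end{enumerate}

Both $R$ and $R^*$ commute with translation by elements of $\Gamma$, and $R^*$ preserves order on real-valued bounded functions.

\begin{proof}[Proof of Theorem \ref{th:Main}]
Write $w=w_{A,B}\in L^2(\nu)$ and $s=\sup_J\nu(A+B_J)$. By Theorem \ref{th:Spectrum}, $\sigma_w$ is carried by a countable set, so $w$ is a sum of eigenvectors. By \ref{G:Eigen} it lies in the closed span of the characters, which is the range of $R$. Thus $w=R\tilde w$, where
\[
\tilde w=R^*w=\lim_JR^*1_{A+B_J}.
\]
We have $0\leq\tilde w\leq1$ and $\int\tilde w\,d\mu=s$ by \ref{G:BRN}. Also $\int\tilde w^2\,d\mu=\|w\|^2=s$. Hence $\tilde w=1_S$ for a measurable set $S\subseteq b\Gamma$ with $\mu(S)=s$.

Let $\tilde f:=R^*1_A$ and $O:=\{\tilde f*1_{\overline B}>0\}$. Let $\tilde A$ and $\tilde B$ be given by \ref{G:Level} with $\tilde g=1_{\overline B}$. Then $\mu(\tilde A)\geq\int\tilde f\,d\mu=\nu(A)$, $\mu(\tilde B)=\mu(\overline B)$, and $\tilde A+\tilde B\subseteq O$.

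If $b\in B$, then $A+b\subseteq A+B_J$ for all large $J$, so $\langle1_{A+b},1_\Gamma-w\rangle=0$. In terms of $b\Gamma$, this says that
\begin{equation}\label{eq:OffS}
\int_{b\Gamma\setminus S}\tilde f(x-b)\,d\mu(x)=0 .
\end{equation}
Hence $\mu(\tilde A+B_J)\leq\mu(S)=s$ for every $J$. Conversely,
\[
R^*1_{A+B_J}\leq\min\Bigl(1,\sum_{b\in B_J}\tilde f(\,\cdot-b)\Bigr)\leq1_{\tilde A+B_J}\quad\text{almost everywhere},
\]
so $\nu(A+B_J)\leq\mu(\tilde A+B_J)$. This proves \ref{item:Exact}.

The left side of (\ref{eq:OffS}) is a continuous function of $b\in b\Gamma$, so it vanishes on $\overline B$. Integrating over $b\in\overline B$, we find that $\tilde f*1_{\overline B}$ vanishes almost everywhere off $S$. That is, $\mu(O\setminus S)=0$. Therefore
\[
\nu(A+B)\geq s\geq\mu(O)\geq\mu(\tilde A+\tilde B),
\]
which is \ref{item:Measure}.

Next let $V\subseteq\tilde A+\tilde B$ be compact, and choose a continuous $\psi$ on $b\Gamma$ with $1_V\leq\psi\leq1_O$. By (\ref{eq:Below}),
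\[
\nu(\psi1_{A+B})\geq\langle w,R\psi\rangle=\int_S\psi\,d\mu=\int\psi\,d\mu=\nu(\psi).
\]
Thus $\nu\bigl((V\cap\Gamma)\setminus(A+B)\bigr)\leq\nu(\psi)-\nu(\psi1_{A+B})\leq0$, proving \ref{item:Compact}.

Finally, if $H_\varphi=\{\chi_0\}$, then $w$ is invariant, and so equals the constant $s$. Since $\langle w,1_A\rangle=\nu(A)$, the assumption $\nu(A)>0$ forces $s=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Quantitative}]
Let $v$ be given by Lemma \ref{lem:Limit} with $m=\nu$ and $I'=I$, and let $Z:=\Gamma\setminus(A+B)$. Each $f_K$ equals $1$ on $A$ and $0$ on $Z$. Hence $\langle v,1_A\rangle=\alpha$ and $\langle v,1_Z\rangle=0$. Put $a:=\langle v,1_\Gamma\rangle\in[0,1]$. By \ref{G:Eigen}, and Bessel's inequality for the orthogonal vectors $1_A$ and $1_Z$,
\[
\sigma_v\bigl(\widehat\Gamma\setminus\{\chi_0\}\bigr)=\|v-a1_\Gamma\|^2\geq\alpha(1-a)^2+\beta a^2\geq\frac{\alpha\beta}{\alpha+\beta}.
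\]
Lemma \ref{lem:Limit} gives $\int W_\varphi\,d\sigma_v\leq T+8C(\nu(A+B)-\nu(A))$. Now choose a nontrivial character at which $W_\varphi$ does not exceed its $\sigma_v$-average over $\widehat\Gamma\setminus\{\chi_0\}$.
\end{proof}

\section{The logarithm in Theorem \ref{th:Spectrum} is necessary}

\begin{theorem}\label{th:Sharp}
Let $(\varphi_n)_{n\in\mathbb N}$ be a gauge of one of the following forms:
\begin{enumerate}
\item\label{item:Constant} $\varphi_n=\varphi$ for all $n$, where $\int_0^2\varphi(t)t^{-2}\,dt=\infty$;
\item\label{item:Linear} $\varphi_n(t)=a_nt$, where $a_n\log n\to\infty$.
\end{enumerate}
Then there are a countable abelian group $\Gamma$, a Hilbert cube $B\subseteq\Gamma$, a set $A\subseteq\Gamma$, and an invariant mean, such that the spectral measure of $w_{A,B}$ gives mass $1/4$ to the complement of $H_\varphi$.
\end{theorem}

\begin{proof}
In case \ref{item:Linear} we may replace $a_n$ by $\min(a_n,1)$, as the proof will show that the width is infinite almost everywhere off $\chi_0$. So we may assume that the $\varphi_n$ are uniformly bounded. We first choose odd integers $q_n\geq3$ with
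\begin{equation}\label{eq:ChooseQ}
\sum_n\frac1{q_n}<\infty,\qquad\sum_n\frac1{q_n}\int_{\pi/q_n}^2\frac{\varphi_n(t)}{t^2}\,dt=\infty .
\end{equation}
In case \ref{item:Constant}, pick for each $k\geq1$ an odd $Q_k>2^k$ with $\int_{\pi/Q_k}^2\varphi(t)t^{-2}\,dt\geq2^k$, and use the value $Q_k$ for $\lceil2^{-k}Q_k\rceil$ indices $n$. In case \ref{item:Linear}, pick $N_k$ with $N_{k+1}>2N_k$ and $a_n\log n\geq2^k$ for $n\geq N_k$. Put $q_n=2^{k+2}N_k+1$ when $N_k\leq n<2N_k$, and $q_n=2^n+1$ for the remaining $n$. In either case, the $k$th block contributes $O(2^{-k})$ to the first series in (\ref{eq:ChooseQ}) and at least $1/5$ to the second.

Let $\Gamma=\bigoplus_n\mathbb Z/2q_n\mathbb Z$, with standard generators $e_n$, and let $B=\Cube(e_n)$. Write the coordinates of $\gamma\in\Gamma$ as $\gamma_n\in\{0,\dots,2q_n-1\}$. Let $h_n(u)=1$ for $u<q_n$ and $h_n(u)=-1$ for $u\geq q_n$, and put $h(\gamma)=\prod_nh_n(\gamma_n)$. Define
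\[
A:=\{\gamma:h(\gamma)=1,\ \gamma_n\notin\{q_n-1,2q_n-1\}\text{ for all }n\}.
\]
Let $m$ be a weak$^*$ cluster point of the uniform measures on the subgroups $\langle e_1,\dots,e_N\rangle$. This is an invariant mean with $m(h)=0$.

The set $A+B_{\{1,\dots,N\}}$ is defined by the same conditions as $A$, except that the restriction on $\gamma_n$ is imposed only for $n>N$. It lies in $\{h=1\}$ and has mean $\frac12\prod_{n>N}(1-1/q_n)$, which tends to $\frac12$. Hence $w_{A,B}=(1+h)/2$, with spectral measure $(\delta_{\chi_0}+\sigma_h)/4$. It remains to prove that $\sigma_h(H_\varphi)=0$.

For fixed $\gamma$, the function $h\cdot U_\gamma h$ depends on finitely many coordinates, and its mean is its average over those coordinates. So $\sigma_h$ is the product of the probability measures $|\hat h_n|^2$ on the duals of the factors. Fix $n$, write $q=q_n$, and let $u_k:=|1-e^{\pi ik/q}|$. Summing a geometric series gives $|\hat h_n(k)|^2=4/(qu_k)^2$ for odd $k$.

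For odd $k$ with $3\leq k\leq q$, we have $u_k-u_{k-2}\leq2\pi/q$ and $u_k\leq3u_{k-2}$. Hence
\[
\int_{u_{k-2}}^{u_k}\frac{\varphi_n(t)}{t^2}\,dt\leq\frac{18\pi}{q}\cdot\frac{\varphi_n(u_k)}{u_k^2}.
\]
Summing over these $k$, and using $u_1\leq\pi/q$ and $u_q=2$, we obtain
\[
\int\varphi_n(|1-\chi(e_n)|)\,d\sigma_h(\chi)\geq\frac{2}{9\pi q_n}\int_{\pi/q_n}^2\frac{\varphi_n(t)}{t^2}\,dt .
\]
Under $\sigma_h$, the terms of the series $W_\varphi$ are independent, nonnegative, and uniformly bounded. By (\ref{eq:ChooseQ}) the sum of their expectations diverges. So $W_\varphi=\infty$ almost surely.
\end{proof}

\section{Hilbert cubes in the integers}

We identify $\widehat{\mathbb Z}$ with $\mathbb T=\mathbb R/\mathbb Z$, and write $\|\theta\|$ for the distance from $\theta$ to the nearest integer. Thus $4\|\theta\|\leq|1-e^{2\pi i\theta}|\leq2\pi\|\theta\|$.

\subsection{Obstructions from rapid growth}
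The following lemma gives the negative assertions in Theorems \ref{th:Random} and \ref{th:Explicit}. See \S\ref{sec:Previous} for its antecedents.

\begin{lemma}\label{lem:Lacunary}
Let $(x_n)$ be positive integers, $r_n:=x_n/x_{n+1}$, and $B=\Cube(x_n)$.
\begin{enumerate}
\item\label{item:L1} If $\sum r_n<\infty$, then $B$ is neither Bohr dense nor thickening.
\item\label{item:L2} If $\sum r_n^2<\infty$, then $B$ is FS-null.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases $r_n\to0$. Take $N$ so large that $x_{j+1}\geq4x_j$ and $x_1+\dots+x_j\leq2x_j$ for all $j\geq N-1$. Define a martingale $(\theta_j)_{j\geq N}$ by setting $\theta_N=1/x_N$ and obtaining $\theta_{j+1}$ from $\theta_j$ by unbiased random rounding to a neighboring multiple of $1/x_{j+1}$. Its increments $d_j=\theta_{j+1}-\theta_j$ satisfy $|d_j|\leq1/x_{j+1}$. Hence the limit $\theta$ lies in the interval
\[
L_N:=\Bigl[\frac2{3x_N},\frac4{3x_N}\Bigr]\subseteq(0,1).
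\]
The intervals $L_N$ are pairwise disjoint for large $N$.

Let $b=\sum_{n\in J}x_n\in B$, and let $b_j$ be the sum of its terms with $n\leq j$. For $n\geq N$ the number $\theta_nx_n$ is an integer, so
\[
\theta b\equiv\theta_Nb_{N-1}+\sum_{j\geq N}d_jb_j\pmod1 .
\]
Since $b_j\leq2x_j$, and the increments are orthogonal and have mean zero, this gives
\begin{equation}\label{eq:Small}
\|\theta b\|\leq2\sum_{j\geq N-1}r_j\qquad\text{and}\qquad\mathbb E\|\theta b\|^2\leq4\sum_{j\geq N-1}r_j^2 .
\end{equation}

In case \ref{item:L1}, taking $N$ large gives a nonzero $\theta\in\mathbb T$ with $\|\theta b\|<1/10$ for all $b\in B$. The set $A=\{n:\|\theta n\|<1/10\}$ has positive density. Both $B$ and $A+B$ miss $\{n:\|\theta n\|>1/5\}$, which is nonempty and Bohr open, hence syndetic.

In case \ref{item:L2}, let $\sigma_N$ be the distribution of $\theta$. By (\ref{eq:Small}), $\operatorname{Re}\hat\sigma_N\geq1/2$ on $B$ for all large $N$. Let $\sigma$ be the average of $M$ of these measures. Then $|\hat\sigma|^2\geq1/4$ on $B$, and every atom of $\sigma$ has mass at most $1/M$. The function $|\hat\sigma|^2$ is the Fourier transform of the convolution of $\sigma$ with its reflection. So for every FS-mean $\eta$, equation (\ref{eq:FS}) gives
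\[
\tfrac14\eta(B)\leq\eta(|\hat\sigma|^2)=\sum_{\theta\in\mathbb T}\sigma(\{\theta\})^2\leq\frac1M .
\]
Letting $M\to\infty$ shows that $\eta(B)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{th:Random}}
We have $x_n/x_{n+1}=O(n^{-c})$. In view of Lemma \ref{lem:Lacunary}, Observation \ref{obs:TwoGauges}, and Corollary \ref{cor:Thick}, it suffices to prove the following.

\begin{lemma}
Let $c<1$ and $1\leq p<1/c$. Almost surely, $\sum_n\|\theta x_n\|^p=\infty$ for every nonzero $\theta\in\mathbb T$.
\end{lemma}

\begin{proof}
Fix $a$ with $c<a<1/p$. For large $N$, put
\[
\varepsilon=N^{-a},\qquad H=\lfloor1/(4\varepsilon)\rfloor,\qquad k=\lfloor N/\log^2N\rfloor .
\]
Let $E_N$ be the event that some $\theta$ with $\|\theta\|\geq5\varepsilon$ satisfies $\|\theta x_n\|\leq\varepsilon$ for all but at most $k$ indices $n\leq N$. We will show that $\sum_N\mathbb P(E_N)<\infty$. Then, almost surely, every nonzero $\theta$ satisfies $\sum_{n\leq N}\|\theta x_n\|^p\geq kN^{-ap}$ for all large $N$. Since $ap<1$, the right side tends to infinity.

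Let $Q=\lceil2X_N/\varepsilon\rceil$, and let $\Theta$ be the set of multiples $\theta\in\mathbb T$ of $1/Q$ with $\|\theta\|>4\varepsilon$. If $E_N$ occurs, then rounding gives a $\theta\in\Theta$ with $\|\theta x_n\|\leq2\varepsilon$ for all but at most $k$ indices $n\leq N$. For $\theta\in\Theta$, we bound $\pi_n(\theta):=\mathbb P(\|\theta x_n\|\leq2\varepsilon)$ in two ways.

First, no two consecutive integers $x$ both satisfy $\|\theta x\|\leq2\varepsilon$. As $X_n\geq2$, this gives $\pi_n(\theta)\leq2/3$.

Second, the Fej\'er kernel $\sum_{|h|<H}(1-|h|/H)e^{2\pi ihy}$ is nonnegative, and is at least $4H/\pi^2$ when $\|y\|\leq1/(2H)$. Therefore
\[
\pi_n(\theta)\leq\frac{\pi^2}{4H}\Bigl(1+\sum_{1\leq h<H}\frac1{X_n\|h\theta\|}\Bigr).
\]
Let $\ell(\theta)$ be the largest $n\leq N$ such that $\|h\theta\|\leq H/X_n$ for some $1\leq h<H$, with $\ell(\theta)=0$ if there is no such $n$. The last inequality shows that $\pi_n(\theta)\leq5/H$ for $\ell(\theta)<n\leq N$.

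Both $2/3$ and $5/H$ are at least $1/N$, and there are at most $N^k$ ways to choose $k$ exceptional indices. So a given $\theta\in\Theta$ with $\ell(\theta)=\ell$ has the property above with probability at most
\[
N^{2k}(2/3)^\ell(5/H)^{N-\ell}.
\]
If $\ell(\theta)=\ell\geq1$, then $\theta$ lies within $H/X_\ell$ of one of at most $H^2$ rationals. The number of such $\theta\in\Theta$ is thus at most
\[
H^2(2HQ/X_\ell+1)\leq N^{O(1)}X_N/X_\ell\leq N^{O(1)}N^{c(N-\ell)}.
\]
The final bound also holds for $\ell=0$, since $|\Theta|\leq Q$. As $a>c$, we have $5N^c/H\leq2/3$ for large $N$. Summing over $\ell$ gives
\[
\mathbb P(E_N)\leq N^{2k+O(1)}(2/3)^N=e^{O(N/\log N)}(2/3)^N,
\]
which is summable.
\end{proof}

\subsection{Proof of Theorem \ref{th:Explicit}}
We have $x_n/x_{n+1}\leq1/q_n$, so Lemma \ref{lem:Lacunary} deals with the cases in which $\sum1/q_n$ or $\sum1/q_n^2$ converges. For every $\theta\in\mathbb T$, the relation $1=x_{n+1}-q_nx_n$ gives
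\[
\|\theta\|/q_n\leq\|\theta x_n\|+\|\theta x_{n+1}\| .
\]
By Observation \ref{obs:TwoGauges}, $B$ is Bohr dense if $\sum1/q_n=\infty$, and $B$ has measure $1$ for some FS-mean if $\sum1/q_n^2=\infty$.

It remains to show that $B$ is thickening when $\sum1/q_n=\infty$. Let $d^*(A)>0$, and let $\nu$ be an extreme mean with $\nu(A)>0$. Let $f_N$ be given by Lemma \ref{lem:Russo} with $m=\nu$ and $K=\{1,\dots,N\}$, so that $\sum_{n\leq N}D_{f_N}(x_n)\leq4$. By subadditivity, $D_{f_N}(1)/q_n\leq D_{f_N}(x_n)+D_{f_N}(x_{n+1})$. Summing over $n<N$, we get
\[
\|U_1f_N-f_N\|^2\leq D_{f_N}(1)\leq8\Bigl(\sum_{n<N}\frac1{q_n}\Bigr)^{-1}\longrightarrow0 .
\]
A weak cluster point $v$ of $(f_N)$ is therefore invariant, and so is constant by \ref{G:Eigen}. Since $\langle v,1_A\rangle=\nu(A)>0$, the constant is $1$. Every $f_N$ is at most $1_{A+B}$, so $\nu(A+B)=1$. \qed

\section{Hartman uniform distribution and the endpoint}

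A mean $\eta$ is \emph{Hartman uniformly distributed} if $\eta(\chi)=0$ for all $\chi\neq\chi_0$. Question 10.5 of \cite{Gri25} asks whether every such mean is an FS-mean.

\begin{corollary}\label{cor:Hartman}
There is a Hartman uniformly distributed mean on $\ell^\infty(\mathbb Z)$ which is not an FS-mean.
\end{corollary}

\begin{proof}
Let $B$ be the set in Example \ref{ex:Factorial}. It is dense in $b\mathbb Z$, so some net of finitely supported probability measures on $B$ converges to $\mu$ in the weak$^*$ topology of $C(b\mathbb Z)^*$. Let $\eta$ be a weak$^*$ cluster point of this net in $\ell^\infty(\mathbb Z)^*$. Then $\eta(\chi)=0$ for $\chi\neq\chi_0$, and $\eta(B)=1$. Since $B$ is FS-null, $\eta$ is not an FS-mean.
\end{proof}

\begin{remark}
This argument needs only a Bohr dense set that supports no FS-mean, so the answer can also be extracted from the constructions in \cite{Kat73} or \cite{Gri19}. Example \ref{ex:Factorial} has the advantage of being explicit.
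\end{remark}

Corollary \ref{cor:Thick} misses the Bohr density condition of Observation \ref{obs:TwoGauges} by a factor of $\log n$. Theorem \ref{th:Sharp} shows that this factor cannot be removed by studying the spectral measure of $A+B$ alone. However, the examples in that proof have many characters with $\sum|1-\chi(e_n)|<\infty$; the spectral measure merely fails to charge the nontrivial ones. They therefore leave the following open.

\begin{question}\label{q:Endpoint}
Suppose $\sum_n|1-\chi(x_n)|=\infty$ for every $\chi\neq\chi_0$. Must $A+\Cube(x_n)$ be thick for every $A$ with $d^*(A)>0$?
\end{question}

\end{document}
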